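\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{icor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bq}{\mathbf{q}}
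\newcommand{\cc}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Differential forms, open gravitational descendants, and Virasoro constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct genus zero open Gromov-Witten invariants with gravitational descendants and point-like boundary constraints in arbitrary odd dimension. They satisfy topological recursion relations, the string, dilaton and divisor equations, and Virasoro constraints. These properties follow from results valid for any bounding chain on a null-homologous Lagrangian: descendants create no new obstructions, and they are all determined by the open-closed map. We work under regularity assumptions that hold, for example, for $(\CP^n,\RP^n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gravitational descendants are integrals of Chern classes of cotangent lines over moduli spaces of stable maps. In closed Gromov-Witten theory, they are what connects curve counting to integrable hierarchies and Virasoro constraints~\cite{Witten,Givental}. Moduli spaces of disks have boundary, so the corresponding integrals depend on boundary conditions. Pandharipande, Solomon and Tessler~\cite{PST} found suitable conditions when the target is a point, and discovered open analogs of the topological recursion relations and the Virasoro constraints. Related constructions exist for $r$-spin disks~\cite{BCT}, for the stationary sector of $(\CP^1,\RP^1)$~\cite{BZPT}, and in equivariant theory~\cite{Zernik}.

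In higher dimensions, even the primary invariants require corrections from the bounding chains of Fukaya, Oh, Ohta and Ono~\cite{FOOO}. Primary invariants with point-like boundary constraints were defined by Solomon and Tukachinsky~\cite{ST2,ST3}; see also~\cite{HH}. Basalaev and Buryak~\cite{BB} attach formal descendants to solutions of the open WDVV equations and prove Virasoro constraints for them, but these descendants are not defined as integrals. Giterman, Solomon and Tukachinsky~\cite{GST} construct open-closed maps for the curved Fukaya algebra in the de Rham model. They name open gravitational descendants as an intended application, to be treated in work of Giterman and Solomon that, to our knowledge, has not appeared.

In this paper we define open descendants as integrals of Chern forms of cotangent lines, and we determine their structure in genus zero. Two observations drive the construction. First, when the Maurer-Cartan equation holds with right-hand side zero, the topological recursion relation has no boundary terms. It then says that certain explicit vectors lie in the kernel of the Hessian of the superpotential. Flowing along these vectors carries any descendant deformation to a primary one. Second, point-like bounding chains solve the Maurer-Cartan equation only up to a multiple of the unit, and our cotangent line connections are not compatible with the unit. We absorb this multiple into the interior constraints by the flow of the string equation. The boundary terms in the equations of~\cite{PST} then appear automatically.

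The section of the cotangent line that we use goes back to~\cite{Witten}, and to~\cite{PST} for disks. The passage from the zeroth Virasoro constraint to the higher ones follows Givental~\cite{Givental}. The correction of disk counts by spheres through a chain bounding the Lagrangian is taken from~\cite{PSW,ST3,GST}.

\subsection{Setting}\label{ssec:setting}

We use the conventions of~\cite{GST} for orbifolds with corners, orientations, and push-forward of forms. Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n>0$ with a tame almost complex structure $J$. Let $L\subset X$ be a closed connected Lagrangian with relative spin structure $\s$ and background class $w_\s\in H^2(X;\Z/2)$. Let $\Pi$ be a quotient of $H_2(X,L;\Z)$ to which $\omega$ and the Maslov index $\mu$ descend. Write $\beta_0$ for its zero element and $\varpi:H_2(X;\Z)\to\Pi$ for the natural map.

Let $\Lambda$ be the ring of series $\sum a_\beta T^\beta$, $a_\beta\in\R$, where $\beta$ runs over sums of classes of $J$-holomorphic disks and spheres. Set $\nu(T^\beta)=\omega(\beta)$. Let
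\[
R=\Lambda[[x_1,x_2,\ldots]],
\]
where the variables are even or odd and have positive valuations $\nu(x_i)$, finitely many below any bound. Denote by $\mI\subset R$ the ideal of positive valuation. Tensor products are completed, and parity means total parity. Put $C=A^*(L;R)$ and $H=H^{even}(X;\R)$. Fix a homogeneous basis $\Delta_a$ of $H$ with Poincar\'e dual basis $\Delta^a$.

Denote by $\M_{k,l}(\beta)$ the moduli space of genus zero open stable maps with $k$ cyclically ordered boundary points $z_i$ and $l$ interior points $w_j$, with evaluation maps $evb_i$ and $evi_j$. Denote by $\M_l(A)$ the moduli space of stable spheres of class $A\in H_2(X;\Z)$. Our regularity assumptions are stated in Section~\ref{sssec:reg}.

We assume throughout that $[L]=0\in H_n(X;\R)$. Otherwise, the primary invariants with more than one boundary constraint vanish~\cite{ST3}. Fix a smooth real singular chain $Y$ with $\partial Y=(-1)^nL$, and set
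\[
\Mh_{0,l}(\beta)=\M_{0,l}(\beta)+\sum_{\varpi(A)=\beta}(-1)^{w_\s(A)}\,Y\times_X\M_{l+1}(A),
\qquad \Mh_{k,l}(\beta)=\M_{k,l}(\beta),\quad k\ge1.
\]

Let $\LL_j$ be the cotangent line at $w_j$. A system of connections on all the $\LL_j$, over all disk and sphere moduli spaces, is \textbf{coherent} if it has the following three properties.
\begin{itemize}
\item It is invariant under relabeling of marked points.
\item On each stratum, the connection on $\LL_j$ is pulled back from the factor that contains~$w_j$.
\item It is the trivial connection over $\M_3(0)=X$.
\end{itemize}
Coherent systems exist by Lemma~\ref{lm:conn}. Fix one, and let $\psi_j=\operatorname{Re}(\frac{i}{2\pi}F_j)$, where $F_j$ is the curvature of $\LL_j$.

Let $\mA$ be the module of series $u=\sum_{r\ge0}u_rz^r$, where $u_r$ is a closed form of even degree on $X$ with even coefficients in $R$, and $\nu(u_r)\to\infty$. The monomial $\alpha z^r$ stands for the insertion usually written $\tau_r(\alpha)$. For $u\in\mA$ and $b\in C$, abbreviate
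\[
u^{(j)}=\sum_r\psi_j^r\wedge evi_j^*u_r,\qquad b^{(i)}=evb_i^*b.
\]
A \textbf{pair} $(\bg,b)$ consists of $\bg=\sum\gamma_rz^r\in\mA$ and an odd $b\in C$, both of positive valuation. Write $\Gamma=\bg^{(1)}\cdots\bg^{(l)}$ and $k_+=\max(k,1)$, and define
\begin{align}
\m(\bg,b)&=db-\sum_{k,l,\beta}\frac{T^\beta}{l!}(evb_0)_*\big(\Gamma\, b^{(1)}\cdots b^{(k)}\big),\label{eq:m}\\
\Psi(\bg,b)&=-\frac12\int_Lb\wedge db+\sum_{k,l,\beta}\frac{T^\beta}{k_+\,l!}\int_{\Mh_{k,l}(\beta)}\Gamma\,b^{(1)}\cdots b^{(k)},\label{eq:Psi}\\
\Psi_u(\bg,b)&=\sum_{k,l,\beta}\frac{T^\beta}{k_+\,l!}\int_{\Mh_{k,l+1}(\beta)}u^{(0)}\,\Gamma\,b^{(1)}\cdots b^{(k)},\qquad u\in\mA.\label{eq:Psiu}
\end{align}
Unstable terms are omitted. In~\eqref{eq:m} the push-forward is from $\M_{k+1,l}(\beta)$, with boundary labels $0,\ldots,k$. In~\eqref{eq:Psiu} the interior labels are $0,\ldots,l$.

We call $(\bg,b)$ a \textbf{bounding pair} if $\m(\bg,b)=0$, and \textbf{primary} if $\bg=\gamma_0$. Its \textbf{class} is $\bt=\sum t_rz^r$, where $t_r=[\gamma_r]$. For a primary pair, \eqref{eq:m} is the Maurer-Cartan expression of the Fukaya algebra. In that case, up to sign conventions, $\Psi_\alpha$ is the pairing of $\alpha$ with the image of $1+\sum_{k\ge1}b^{\otimes k}/k$ under the extended open-closed map of~\cite[Theorem~5]{GST}.

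\subsection{Statement of results}

Write $\cc{u_1,\ldots,u_p}_\bt$ for the genus zero closed descendant correlators at $\bt$, in which the class $A$ is weighted by $(-1)^{w_\s(A)}T^{\varpi(A)}$. For a Laurent series $f$ in $z$, let $[f]_+$ be its part with non-negative exponents and $[f]_0$ its constant term. Set
\[
\bq=\bt-z,\qquad \bar t=\sum_a\cc{1,\Delta_a}_\bt\,\Delta^a .
\]
The first three theorems concern an arbitrary bounding pair.

\begin{thm}\label{thm:trr}
Let $(\bg,b)$ be a bounding pair of class $\bt$. Then $\Psi_u$ depends only on the cohomology class of $u$. For $\alpha\in H$, $r\ge0$, and any continuous even $\Lambda$-linear derivation $\partial$ of $R$,
\[
\partial\Psi_{\alpha z^{r+1}}=\sum_a\cc{\alpha z^r,\Delta_a}_\bt\;\partial\Psi_{\Delta^a}.
\]
\end{thm}

Call a closed real two-form $\rho$ on $X$ a \textbf{relative divisor} if $\rho|_L=0$ and $\beta\mapsto\int_\beta\rho$ descends to $\Pi$. For example, $\omega$ is one. Define $\kappa_\rho(\alpha)=\int_Y\rho\wedge\alpha$ for $\alpha\in H$. Let $\mE$ be the derivation of $R$ that multiplies each monomial by its valuation.

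\begin{thm}\label{thm:ruling}
Fix $\gamma_+\in z\mA$ of positive valuation. There is a bijection between primary bounding pairs and bounding pairs with $\bg-\gamma_0=\gamma_+$, which preserves $\bar t$ and all the $\Psi_u$. Furthermore, every bounding pair satisfies
\begin{equation}\label{eq:rec}
\mE\Psi_{\alpha z^{r+1}}+\Psi_{\omega\alpha z^r}=\sum_a\cc{\alpha z^r,\Delta_a}_{\bar t}\,\big(\mE\Psi_{\Delta^a}+\kappa_\omega(\Delta^a)\big),\qquad \alpha\in H,\ r\ge0.
\end{equation}
\end{thm}

Thus a bounding pair of class $\bt$ exists exactly when a primary one of class $\bar t$ does. Since $\mE$ is injective on $\mI$, equation~\eqref{eq:rec} recovers all descendants from the open-closed map and the closed invariants. In particular, the bijection identifies the theories defined by any two coherent systems of connections.

Let $N$ be the operator that multiplies a form or class by its degree. Following~\cite{Givental}, put
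\begin{gather*}
\mJ(\bt)=\bq+\sum_{r,a}(-z)^{-r-1}\cc{\Delta_az^r}_\bt\,\Delta^a,\\
\ell_0=z\partial_z+\frac{N-n+1}{2}+\frac{c_1(X)}{z},\qquad \ell_m=z^{-1}(z\ell_0)^{m+1},\quad m\ge-1.
\end{gather*}
Call $Y$ \textbf{balanced} if $\kappa_\rho=0$ for a relative divisor $\rho$ representing $\mu/2$. This is automatic for even $n$. For odd $n$, it can be achieved by adding a cycle to $Y$ whenever $c_1\cup:H^{n-1}(X;\R)\to H^{n+1}(X;\R)$ is injective, for instance when $X$ is Fano. Denote by $\Psi^\rho$ the sum in~\eqref{eq:Psi} with the term of degree $\beta$ multiplied by $\int_\beta\rho$. Define $\m^\rho$ and $\Psi_u^\rho$ likewise.

\begin{thm}\label{thm:axioms}
Every bounding pair has the following properties.
\begin{enumerate}
\item (Divisor) $\Psi^\rho+\Psi_{[\rho\bq/z]_+}+\kappa_\rho(t_0)=0$ for each relative divisor $\rho$.
\item (Dilaton) $\Psi=\Psi_\bq$.
\item (Virasoro) If $Y$ is balanced, then $\Psi_{[\ell_m\mJ(\bt)]_+}=0$ for all $m\ge0$.
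\end{enumerate}
\end{thm}

We now pass to numerical invariants. Let $n$ be odd. Choose closed representatives $\gamma^{a}$ of $\Delta_a$ with $\int_Y\gamma^{a}=0$, which is possible after adding exact forms. Over $\Lambda[[s,t_{0,a}]]$, with all variables even, put $\gamma=\sum t_{0,a}\gamma^{a}$. As in~\cite{ST2,ST3}, a \textbf{point-like bounding chain} is an odd $b_\circ$ of positive valuation such that
\[
\m(\gamma,b_\circ)=-c_\circ\cdot1_L\quad\text{for some }c_\circ\in\mI,\qquad\int_Lb_\circ=s.
\]
Then $\Psi(\gamma,b_\circ)$ is, up to an overall sign, the enhanced superpotential of~\cite{ST3}. Its coefficients are the primary open Gromov-Witten invariants.

Take $R=\Lambda[[s,t_{r,a}]]$ with $\nu(t_{r,a})=r+1$, and $\bt=\sum t_{r,a}\Delta_az^r$. For $c\in\mI$ set
\[
\bq^c=[e^{c/z}\bq]_+,\qquad \bt^c=\bq^c+z.
\]
A \textbf{descendant extension} of $b_\circ$ is a triple $(\bg,b,c)$ such that:
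\begin{enumerate}
\item[(a)] $(\bg,b)$ is a bounding pair of class $\bt^c$;
\item[(b)] $\Psi_{[\bq^c/z]_+}(\bg,b)=-s$;
\item[(c)] setting $t_{r,a}=0$ for all $r\ge1$ gives $(\gamma-c_\circ,b_\circ,c_\circ)$.
\end{enumerate}
In the primary case, condition (b) reduces to $\int_Lb_\circ=s$. Define the \textbf{open descendant potential} by
\[
\Omega(\bt,s)=\Psi(\bg,b)+cs.
\]
Its Taylor coefficients are the \textbf{open descendant invariants} $\langle\tau_{r_1}(\alpha_1)\cdots\tau_{r_l}(\alpha_l)\sigma^k\rangle_\beta$, where $\sigma$ denotes the boundary constraint dual to $s$. For $u=\sum u_{r,a}\Delta_az^r$, write $\Omega_u=\sum u_{r,a}\,\partial\Omega/\partial t_{r,a}$.

\begin{thm}\label{thm:exist}
Every point-like bounding chain admits a descendant extension. The potential $\Omega$ restricts to $\Psi(\gamma,b_\circ)$ when $t_{r,a}=0$ for $r\ge1$. It is determined by this restriction, the closed invariants, and $\kappa_\omega$. In particular, it depends neither on the extension nor on the connections.
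\end{thm}

\begin{thm}\label{thm:props}
The potential $\Omega$ has the following properties.
\begin{enumerate}
\item (Topological recursion) For $\alpha\in H$, $r\ge0$, and $\partial$ equal to $\partial_s$ or to any $\partial/\partial t_{r',a'}$,
\[
\partial\Omega_{\alpha z^{r+1}}=\sum_a\cc{\alpha z^r,\Delta_a}_\bt\,\partial\Omega_{\Delta^a}+\Omega_{\alpha z^r}\cdot\partial\partial_s\Omega.
\]
\item (String) $\Omega_{[\bq/z]_+}+s=0$.
\item (Dilaton) $\Omega_\bq+s\,\partial_s\Omega=\Omega$.
\item (Divisor) Let $\partial_\rho$ be the derivation that kills the variables and sends $T^\beta$ to $(\int_\beta\rho)T^\beta$. Then
\[
\partial_\rho\Omega+\Omega_{[\rho\bq/z]_+}+\kappa_\rho\big([e^{\partial_s\Omega/z}\bq]_0\big)=0.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:vir}
If $Y$ is balanced, then for all $m\ge-1$,
\[
\Omega_{[\ell_m\mJ(\bt)]_+}+s\,(\partial_s\Omega)^{m+1}=0.
\]
\end{thm}

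The two choices of $\partial$ in Theorem~\ref{thm:props}(1) give the two topological recursion relations of~\cite{PST} for a general target. Theorem~\ref{thm:vir} generalizes their genus zero Virasoro constraints. The string equation is essentially the normalization (b), while the other equations rest on the geometry of Section~\ref{sec:desc}.

Suppose $n$ is odd and $H^*(L;\R)\cong H^*(S^n;\R)$. Then point-like bounding chains exist and are unique up to gauge equivalence, and the enhanced superpotential is gauge invariant~\cite{ST2,ST3}. Hence Theorem~\ref{thm:exist} gives the following.

\begin{icor}
For such $L$, the open descendant invariants are defined. They depend only on $(X,\omega,L,\s)$, the class of $Y$ in $H_{n+1}(X,L;\R)$, and the component of $J$ in the space of regular almost complex structures.
\end{icor}

This applies to $(\CP^n,\RP^n)$ for every odd $n$. There the primary invariants are computed in~\cite{ST3}, so Theorem~\ref{thm:props} computes all descendants.

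\subsubsection{Regularity assumptions}\label{sssec:reg}

We assume the following.
\begin{enumerate}
\item[(R1)] All genus zero stable disks and spheres are regular, their moduli spaces are smooth orbifolds with corners, and $evb_0$ and the evaluation maps of the sphere spaces are proper submersions.
\item[(R2)] The evaluation, relabeling, gluing and forgetful maps are smooth, as are their lifts to the cotangent lines. Locally, the family of domains is induced by a smooth map to a versal deformation, and the smoothing parameters of the nodes are part of a coordinate system.
\end{enumerate}
Smoothing parameters are complex for interior nodes, and non-negative real for boundary nodes and for a collapsed boundary. Assumption (R1) is the one made in~\cite{GST,ST2,ST3}. Assumption (R2) specifies the compatibility of the smooth structure with the cotangent lines.

Both hold when $X$ is a flag variety with a real structure and $L$ is a homogeneous, relatively spin component of its real locus. Indeed, the spaces of stable spheres are then smooth stacks with normal crossing boundary~\cite{FP}. Doubling identifies a chart of $\M_{k,l}(\beta)$ with the part of the real locus of such a chart where the real smoothing parameters are non-negative. All the maps and bundles involved are restrictions of algebraic ones, and homogeneity gives the submersions. We expect the results to extend to general $(X,L)$ by virtual techniques, but we do not prove this.

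\subsection{Outline of the paper}

Section~\ref{sec:background} collects the facts we need about closed descendants, orientations and integration. In Section~\ref{sec:desc} we construct the connections and prove three structure equations. Section~\ref{sec:pairs} derives Theorems~\ref{thm:trr}--\ref{thm:axioms} from them, and Section~\ref{sec:point} proves Theorems~\ref{thm:exist}--\ref{thm:vir}.

\section{Geometric background}\label{sec:background}

\subsection{Closed descendants}

Let $\mH$ be the module of $H$-valued Laurent series in $z$ with even coefficients in $R$, whose valuations tend to infinity in both directions. Let $\mH_+=[\mH]_+$. For $t\in\mI\cdot H$ define operators on $\mH$, and submodules of $\mH$, by
\[
\mS_t\alpha=\alpha+\sum_{r,a}z^{-r-1}\cc{\alpha z^r,\Delta_a}_t\,\Delta^a,\qquad \mT_t=\mS_t^{-1}\mH_+ .
\]
The next proposition records standard consequences of the closed string, dilaton, divisor and topological recursion equations. See~\cite{DW} and~\cite{Givental}.

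\begin{prop}\label{prop:closed}
Let $\bt\in\mH_+$ have positive valuation.
\begin{enumerate}
\item We have $\cc{u,u'}_\bt=\cc{u,u'}_{\bar t}$, and $\bar t$ is the unique element of $\mI\cdot H$ with $[\mS_{\bar t}\bq]_0=0$. In particular, $\bar t=t_0$ if $\bt=t_0$, and $\bt$ is determined by $\bar t,t_1,t_2,\ldots$.
\item $\cc{u,u',u''}_\bt=\cc{[\mS_{\bar t}u]_0,u',u''}_\bt$.
\item For even $c\in\mI$ we have $\overline{\bt^c}=\bar t-c$, $\ \mS_{t-c}=e^{-c/z}\mS_t$, and $\mJ(\bt^c)=e^{c/z}\mJ(\bt)$.
\item The points $\mJ(\bt)$ with $\bar t=t$ are exactly the elements of $z\mT_t$ congruent to $-z$ modulo $\mI$. Moreover, $\ell_0(z\mT_t)\subset\mT_t$.
\end{enumerate}
\end{prop}

On the level of forms, for $u\in\mA$ define
\[
\q_\emptyset(u)=\sum_{A,l}\frac{(-1)^{w_\s(A)}T^{\varpi(A)}}{l!}(ev_\bullet)_*\big(u^{(0)}\Gamma\big),
\]
where the push-forward is from $\M_{l+2}(A)$ with labels $0,\ldots,l,\bullet$. This is a closed form on $X$ of class $\sum_a\cc{u,\Delta_a}_\bt\Delta^a$.

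\subsection{Strata and orientations}\label{ssec:strata}

Consider $\M_{k,l+1}(\beta)$, with interior labels $0,\ldots,l$. Its dimension is $n-1+\mu(\beta)+k+2l$, which has the parity of $n+k+1$. Relabeling the interior points preserves the orientation. A cyclic relabeling of the boundary points changes it by the sign of the permutation. We use three kinds of strata.

A \textbf{face} is a fiber product
\[
B=\M_{k_1,l_1+1}(\beta_1)\,{}_{evb_1}\!\times_{evb_0}\M_{k_2+1,l_2}(\beta_2),\qquad k_1+k_2=k+1.
\]
We call the first factor, which contains $w_0$, the \textbf{root}, and the second the \textbf{bubble}. The bubble carries $l_2$ of the points $w_1,\ldots,w_l$ and the boundary points $z_i,\ldots,z_{i+k_2-1}$. For given $\beta_2$, $k_2$ and interior labels, there are $k_+$ faces, one for each $i\in\Z/k_+$. For $i=1$, the boundary orientation is $(-1)^{k_1k_2+k_2+n}$ times the fiber product orientation~\cite[Proposition 4.14]{GST}.

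For $k=0$ there are also the \textbf{collapse faces} $L\times_X\M_{l+2}(A)$, with sign $(-1)^{n+1+w_\s(A)}$ \cite[Proposition 4.16]{GST}. In $\Mh_{0,l+1}(\beta)$ they cancel the boundary of the terms involving $Y$.

A \textbf{divisor} is a fiber product over $X$ of a disk space and a sphere space of class $A$. Coorient it by the smoothing parameter of the node. Its orientation is then $(-1)^{w_\s(A)}$ times that of the fiber product, the sphere space having its complex orientation; see~\cite[Chapter 8]{FOOO} and~\cite[Section 3]{ST3}. The terms involving $Y$ have divisors of the same form with the same signs. So we may speak of the divisors of $\Mh_{k,l+1}(\beta)$.

\subsection{Integration}

The statements of this subsection and of Section~\ref{sec:desc} hold over any complete valued graded-commutative $\Lambda$-algebra in place of $R$.

Let $E$ be a complex line bundle over one of our spaces, with connection $\nabla$ and Chern form $\psi_E$. Let $\sigma$ be a section that is locally a nowhere zero section times a product of distinct interior smoothing parameters. Let $D$ be the sum of the corresponding divisors. The \textbf{angular form} of $\sigma$ is
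\[
\theta=\operatorname{Re}\Big(\frac{i}{2\pi}\frac{\nabla\sigma}{\sigma}\Big).
\]

\begin{lm}\label{lm:angular}
For smooth $\zeta$, Stokes' theorem holds for $\theta\wedge\zeta$, provided $d\theta$ is read as $\psi_E-\delta_D$, where $\int\delta_D\wedge\zeta=\int_D\zeta$. For $k\ge1$, the form $(evb_1)_*(\theta\wedge\zeta)$ is smooth.
\end{lm}

\begin{proof}
Off $D$ we have $d\theta=\psi_E$. In a chart, $\theta$ is a smooth form plus $-\frac1{2\pi}\sum d\arg q_e$, where the $q_e$ are the smoothing parameters that divide $\sigma$. So $\theta$ extends smoothly to the real oriented blow-up along the loci $q_e=0$. The new boundary of the blow-up is a circle bundle over $D$. Its fibers are traversed clockwise, so it contributes $\int_D\zeta$ to Stokes' theorem.

Each stratum is a fiber product of moduli spaces along a tree. On each factor, evaluation at the point leading to $z_1$ is a submersion by (R1). Hence $evb_1$ is a submersion on each stratum, and so on the blow-up.
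\end{proof}

Call an odd form $\Theta$ on $\Mh_{k,l+1}(\beta)$ \textbf{admissible} if the following hold. It is a sum of smooth forms and of products of an angular form with a smooth form. On each face $B$ it restricts to $\Theta_B'\wedge\Theta_B''$, where $\Theta'_B$ comes from the root and $\Theta''_B$ is a smooth even form from the bubble. For $k=0$, its restrictions to the collapse faces and to the boundary of the terms involving $Y$ agree.

\begin{lm}\label{lm:face}
Let $\Theta$ be admissible and let $b_1,\ldots,b_k\in C$ be odd, with indices taken modulo $k$. Let $\Theta_i$ be $\Theta$ after the cyclic relabeling that turns $z_i$ into $z_1$. Then
\begin{align*}
\int d\Theta\;b_1^{(1)}\cdots b_k^{(k)}={}&\sum_{i=1}^k\int\Theta_i\,(db_i)^{(1)}b_{i+1}^{(2)}\cdots b_{i-1}^{(k)}\\
&-\sum_B\int_{\M_{k_1,l_1+1}(\beta_1)}\Theta_B'\,y_B^{(1)}\,b_{i+k_2}^{(2)}\cdots b_{i-1}^{(k_1)},
\end{align*}
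where $y_B=(evb_0)_*\big(\Theta''_B\,b_i^{(1)}\cdots b_{i+k_2-1}^{(k_2)}\big)$.
\end{lm}

\begin{proof}
This is the computation behind~\cite[Proposition 4.1]{GST}, specialized to odd inputs. Put $\zeta=\Theta\,b_1^{(1)}\cdots b_k^{(k)}$. Its parity is $k+1$, so Stokes' theorem with coefficients in $R$ \cite[Proposition 3.2]{GST} reads
\[
\int d\zeta=(-1)^{n+1}\int_\partial\zeta .
\]
The collapse faces cancel.

In $d\zeta$, the term with $db_i$ has the sign $-(-1)^{i-1}$. Rotating it so that $db_i$ comes first costs $(-1)^{(i-1)(k-i)}$ from reordering and $(-1)^{(i-1)(k-1)}$ from the orientation. The total sign is $-1$.

For a product of odd inputs, the signs from reordering and from the orientation cancel. So it suffices to treat the faces with $i=1$. Moving the $k_2$ inputs of the bubble past the other $k_1-1$ inputs costs $(-1)^{k_2(k_1-1)}$. Together with the orientation sign of $B$ and the sign in Stokes' theorem, this gives $-1$. Integrating over the bubble produces $y_B$, which is even and so may be moved to the first position.
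\end{proof}

\begin{cor}\label{cor:face}
Let $\Theta$ be a family of admissible forms, one on each $\Mh_{k,l+1}(\beta)$, that is invariant under relabeling. Suppose that on every face, $\Theta'_B=\Theta$ and $\Theta''_B=\Gamma$. Then
\[
\sum_{k,l,\beta}\frac{T^\beta}{k_+\,l!}\int d\Theta\;b^{(1)}\cdots b^{(k)}=\int_L\xi_\Theta\wedge\m(\bg,b),
\]
where $\xi_\Theta$ is the odd element
\begin{equation}\label{eq:xi}
\xi_\Theta=\sum_{k\ge1,\,l,\,\beta}\frac{T^\beta}{l!}(evb_1)_*\big(\Theta\,b^{(2)}\cdots b^{(k)}\big)\in C.
\end{equation}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lm:face}. The $k_+$ values of $i$ contribute equally and cancel the factor $1/k_+$. The choices of interior labels turn $1/l!$ into $1/(l_1!\,l_2!)$. For a fixed root, the term $db$ and the sum over bubbles combine to give~\eqref{eq:m}.
\end{proof}

\section{Descendants on the de Rham complex}\label{sec:desc}

\subsection{Connections}

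\begin{lm}\label{lm:conn}
Coherent systems of connections exist.
\end{lm}

\begin{proof}
Start with the trivial connections over $\M_3(0)$. Treat the sphere spaces by lexicographic induction on $(\omega(A),l)$, and then the disk spaces by lexicographic induction on $(\omega(\beta),k+2l)$. By stability, the factors of any proper stratum have already been treated. So the connections are prescribed on all strata. They agree on intersections of strata by the inductive hypothesis.

Take an orbifold chart in which the smoothing parameters $q_e$ are coordinates, and trivialize $\LL_j$. For a non-empty set $I$ of nodes, let $a_I$ be the prescribed connection form on $\{q_e=0,\ e\in I\}$, and let $p_I$ be the coordinate projection onto this locus. The form
\[
\sum_{I\neq\emptyset}(-1)^{|I|-1}p_I^*a_I
\]
restricts to $a_{\{e\}}$ on $\{q_e=0\}$, because the remaining terms cancel in pairs. Average over the isotropy group, glue by a partition of unity, and average over relabelings. Each of these steps preserves the prescribed restrictions.
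\end{proof}

Coherence implies that $u^{(j)}$ is a closed even form whose restriction to any stratum is pulled back from the factor containing $w_j$.

\subsection{Structure}

A \textbf{variation} is an element $w=(u,\dot b)$ with $u\in\mA$ and $\dot b\in C$ odd. Write $\delta_w$ for the derivative of a function of $(\bg,b)$ in the direction $w$. Subscripts such as $v$ in $\Psi_v$ are held fixed when $\delta_w$ is applied. We abbreviate $\m=\m(\bg,b)$.

\begin{prop}\label{prop:structure}
In each of the following statements, $\xi$ is an odd element of $C$ given by a convergent power series in $(\bg,b)$.
\begin{enumerate}
\item If $u\in\mA$ is exact, there is $\xi$ such that, for all pairs,
\[
\Psi_u=\int_L\xi\wedge\m.
\]
\item If $\rho$ is a relative divisor, there is $\xi$ such that, for all pairs,
\[
\Psi_{\rho-[\rho\bg/z]_+}-\Psi^\rho-\kappa_\rho(\gamma_0)=\int_L\xi\wedge\m.
\]
\item Let $u\in\mA$ and $v=zu-\q_\emptyset(u)$. There is $\xi$, depending linearly on $u$, such that at every bounding pair and for every variation $w$,
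\[
\delta_w\Psi_v=\int_L\xi\wedge\delta_w\m.
\]
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{ssec:proof}.

\subsection{Properties}

\begin{lm}\label{lm:props}
\leavevmode
\begin{enumerate}
\item (First variation) $\delta_{(u,\dot b)}\Psi=\Psi_u-\int_L\dot b\wedge\m$.
\item (Degree) For $w=\big((N+2z\partial_z-2)\bg,\,(N-1)b\big)$ we have $\delta_w\Psi=(n-3)\Psi+2\Psi^\rho$, where $\rho$ represents $\mu/2$.
\item (Fundamental class) For a primary pair $(\gamma,b)$ and even $c\in\mI$,
\[
\Psi_1=\int_Lb+\int_Y\gamma,\qquad \Psi(\gamma-c,b)=\Psi(\gamma,b)-c\Psi_1,\qquad \m(\gamma-c,b)=\m(\gamma,b)+c\cdot1_L.
\]
\end{enumerate}
\end{lm}

\begin{proof}
(1) By relabeling invariance, the varied interior point may be labeled $0$, and the varied boundary point may be put first. Apply the push-pull formula, and integrate by parts in the quadratic term.

(2) A term of~\eqref{eq:Psi} vanishes unless the degree of its integrand equals the dimension $n-3+\mu(\beta)+k+2l$. The quadratic term behaves like a term with $k=2$, $l=0$, $\beta=\beta_0$.

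(3) Whenever the map forgetting $w_0$ is defined, the integrand of $\Psi_1$ is pulled back from a space of smaller dimension, so its integral vanishes. The remaining spaces have $\beta=\beta_0$. The spaces $\M_{2,1}(\beta_0)$ and $\M_{0,2}(\beta_0)$ have dimension $n+1$, and their integrands come from $L$, so they contribute zero. The spaces $\M_{1,1}(\beta_0)=L$ and $Y\times_X\M_3(0)=Y$ give the stated formula. As $\int_Y1=0$, the value $\Psi_1$ does not change when a constant is added to $\gamma$. This gives the second formula, and the third follows from it and (1).
\end{proof}

In (3), and again below, we use that an even element of $C$ is determined by its pairings with odd elements, after adjoining an odd variable to $R$ if necessary.

\subsection{Proof of the structure equations}\label{ssec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}(1)]
Write $u=d\zeta$ and apply Corollary~\ref{cor:face} to $\Theta=\zeta^{(0)}\Gamma$.
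\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}(2)]
Let $\pi:\Mh_{k,l+1}(\beta)\to\Mh_{k,l}(\beta)$ forget $w_0$. It is defined unless $\beta=\beta_0$ and $k+2l\le2$. In the exceptional cases set $\Theta=0$. The disk spaces in these cases contribute nothing to $\Psi_\rho$, since $\rho|_L=0$. The space $Y\times_X\M_3(0)$ contributes $\kappa_\rho(\gamma_0)$.

Suppose $\pi$ is defined. The natural map $\pi^*\LL_j\to\LL_j$ is a section of $\LL_j\otimes\pi^*\LL_j^{-1}$. It vanishes to first order along the divisor $D_j$ where $w_0$ and $w_j$ lie on a constant sphere with one other special point, and nowhere else. Let $\theta_j$ be its angular form, so that $d\theta_j=\psi_j-\pi^*\psi_j-\delta_{D_j}$. Put
\begin{gather*}
G_j=\sum_{r\ge1}\ \sum_{r'+r''=r-1}\psi_j^{r'}(\pi^*\psi_j)^{r''}evi_j^*\gamma_r,\qquad
\Gamma_j^\lambda=\lambda\,\bg^{(j)}+(1-\lambda)\,\pi^*\bg^{(j)},\\
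\Theta=\rho^{(0)}\sum_{j=1}^l\theta_j\,G_j\int_0^1\prod_{j'\ne j}\Gamma_{j'}^\lambda\;d\lambda .
\end{gather*}
We have $(\psi_j-\pi^*\psi_j)G_j=\frac{d}{d\lambda}\Gamma_j^\lambda$. The map $\pi$ identifies $D_j$ with $\Mh_{k,l}(\beta)$, preserving orientation. On $D_j$, coherence gives $\psi_j=0$ and $\Gamma^\lambda_{j'}=\pi^*\bg^{(j')}$ for $j'\neq j$. Also $evi_0=evi_j$ there. Therefore
\[
d\Theta=\rho^{(0)}\Gamma-\rho^{(0)}\pi^*\Gamma-\sum_j\delta_{D_j}\wedge\pi^*\Big([\rho\bg/z]_+^{(j)}\prod_{j'\ne j}\bg^{(j')}\Big).
\]
Multiply by $b^{(1)}\cdots b^{(k)}$, integrate, and sum with the weights $T^\beta/(k_+l!)$. The first term gives $\Psi_\rho-\kappa_\rho(\gamma_0)$. The second gives $-\Psi^\rho$, because $\rho^{(0)}$ has integral $\int_\beta\rho$ over a generic fiber of $\pi$. The third gives $-\Psi_{[\rho\bg/z]_+}$.

It remains to check the hypotheses of Corollary~\ref{cor:face}. Consider a face whose root remains stable after forgetting $w_0$. Then $\pi$ maps it to a face and acts as the identity on the bubble. If $w_j$ lies on the bubble, the map $\pi^*\LL_j\to\LL_j$ is the identity, and both connections come from the bubble. So $\theta_j=0$ and $\Gamma^\lambda_j=\bg^{(j)}$. If $w_j$ lies on the root, then $\theta_j$, $G_j$ and $\Gamma_j^\lambda$ are pulled back from the root. Thus $\Theta$ restricts to $\Theta\wedge\Gamma$.

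If instead the root becomes unstable, it is a constant disk. Then $\rho^{(0)}$ vanishes on the face, in agreement with $\Theta=0$ on the root. Finally, on the collapse faces and on the terms involving $Y$, the form $\Theta$ is pulled back from the same form on the sphere space.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}(3)]
\textit{The section.} Let $p\neq w_0$ be a marked point of $\M_{k,l+1}(\beta)$, on the boundary or in the interior. The double of the domain is a nodal curve of genus zero. It carries a unique section of the dualizing sheaf with simple poles at $p$ and $\bar w_0$, with residues $1$ and $-1$, and no other poles. Its value at $w_0$ defines a section $\sigma_p$ of $\LL_0$. On $Y\times_X\M_{l+2}(A)$ use the same definition, with $\bar w_0$ replaced by the point constrained to $Y$. The two definitions agree on the collapse faces.

The differential is nowhere zero on the chain of components joining $p$ to $\bar w_0$, and vanishes identically on the other components. As for genus zero stable curves, $\sigma_p$ is locally a nowhere zero section times the product of the smoothing parameters of the nodes that separate $w_0$ from this chain. The chain passes through the disk component that carries $w_0$ or its tree of spheres, or through the collapsed boundary. So the separating nodes are all interior. The zero divisor $D_p$ thus consists of the divisors whose sphere factor contains $w_0$ but not $p$. Let $\theta_p$ be the angular form of $\sigma_p$.

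Now restrict to a face. If $p$ lies on the root, $\sigma_p$ is the pull-back of the section $\sigma_p$ of the root. If $p$ lies on the bubble, the differential has residue $1$ at the node, which is the point $z_1$ of the root. So $\sigma_p$ is the pull-back of $\sigma_{z_1}$. By coherence, the same statements hold for $\theta_p$.

\textit{The integral.} Write $w=(\dot\bg,\dot b)$. Consider
\begin{align*}
K={}&\sum_{k\ge1,\,l,\,\beta}\frac{T^\beta}{l!}\int_{\Mh_{k,l+1}(\beta)}d\theta_{z_1}\,u^{(0)}\,\Gamma\;\dot b^{(1)}b^{(2)}\cdots b^{(k)}\\
&+\sum_{k,\,l\ge1,\,\beta}\frac{T^\beta}{k_+\,(l-1)!}\int_{\Mh_{k,l+1}(\beta)}d\theta_{w_1}\,u^{(0)}\,\dot\bg^{(1)}\bg^{(2)}\cdots\bg^{(l)}\;b^{(1)}\cdots b^{(k)}.
\end{align*}
In each sum, $p$ is the point that carries the variation. Without the factors $d\theta_p$, this expression would be $\delta_w\Psi_u$.

Substitute $d\theta_p=\psi_0-\delta_{D_p}$. The terms with $\psi_0$ sum to $\delta_w\Psi_{zu}$. On $D_p$, coherence splits the integrand into a sphere part and a disk part, and the variation lies in the disk part. Integrating over the sphere factor, with the sign given in Section~\ref{ssec:strata}, inserts $\q_\emptyset(u)$ at the node. So these terms sum to $-\delta_w\Psi_{\q_\emptyset(u)}$. Hence
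\[
K=\delta_w\Psi_v .
\]

\textit{The faces.} Next evaluate $K$ by Lemma~\ref{lm:face}. We sort the terms by the position of $p$.

Suppose $p$ lies on the root. Fix the root and the position of the node on it. The sum over all bubbles combines with the term in which $db$ occupies that position. As in Corollary~\ref{cor:face}, the result has $\m$ inserted at that position, so it vanishes.

Suppose $p$ lies on the bubble. Then the form on the root is $\theta_{z_1}u^{(0)}\Gamma$, whichever kind of point $p$ is. In the first sum of $K$, there is one such face for each of the $k_2$ positions of $\dot b$ on the bubble. Together with the term $d\dot b$, these faces insert $\delta_{(0,\dot b)}\m$ at $z_1$. In the second sum, the $k_+$ values of $i$ cancel $1/k_+$, and the choices of interior labels turn $1/(l-1)!$ into $1/(l_1!\,(l_2-1)!)$. These faces insert $\delta_{(\dot\bg,0)}\m$ at $z_1$.

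Thus $K=\int_L\xi\wedge\delta_w\m$, where $\xi$ is given by~\eqref{eq:xi} with $\Theta=\theta_{z_1}u^{(0)}\Gamma$.
\end{proof}

\section{Descendants of bounding pairs}\label{sec:pairs}

\subsection{Topological recursion}

\begin{proof}[Proof of Theorem~\ref{thm:trr}]
The first claim is Proposition~\ref{prop:structure}(1). Call a variation $w$ \textbf{tangent} at a bounding pair if $\delta_w\m=0$. For tangent $w$, differentiating Proposition~\ref{prop:structure}(1) shows that $\delta_w\Psi_u$ also depends only on the class of $u$. Proposition~\ref{prop:structure}(3) gives $\delta_w\Psi_{zu}=\delta_w\Psi_{\q_\emptyset(u)}$. Using Proposition~\ref{prop:closed}(1), we can write this as
\begin{equation}\label{eq:tangent}
\delta_w\Psi_u=\delta_w\Psi_{[\mS_{\bar t}u]_0}\qquad\text{for tangent }w\text{ and all }u\in\mH_+.
\end{equation}
The variation $w=(\partial\bg,\partial b)$ is tangent, and $\partial\Psi_u=\delta_w\Psi_u$ when $u$ has real coefficients.
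\end{proof}

\subsection{Reduction to primary pairs}

\begin{proof}[Proof of Theorem~\ref{thm:ruling}]
\textit{The bijection.} Write $\gamma_+=zu$, and let $w=(v,\xi)$ be as in Proposition~\ref{prop:structure}(3). By Lemma~\ref{lm:props}(1), that proposition says that $\delta_{w'}\delta_w\Psi=0$ at a bounding pair for every $w'$, with $w$ held fixed. Second derivatives commute, so $\delta_w\delta_{w'}\Psi=0$. Taking $w'=(0,\dot b)$ and then $w'=(u',0)$, we obtain
\begin{equation}\label{eq:null}
\delta_w\m=0,\qquad \delta_w\Psi_{u'}=0\quad\text{for all }u'\in\mA.
\end{equation}

Now regard $w$ as a vector field on the space of all pairs. Its flow lines have the form $\bg(\lambda)=\gamma_0(\lambda)+\lambda\gamma_+$, where
\[
\frac{d\gamma_0}{d\lambda}=-\q_\emptyset(u),\qquad\frac{db}{d\lambda}=\xi .
\]
The right-hand sides are linear in $u$, which has positive valuation. So Picard iteration converges. It gives a unique solution with prescribed value at $\lambda=0$, or at $\lambda=1$. The solution is polynomial in $\lambda$ modulo any given valuation. Thus the flow is a bijection from primary pairs to pairs with $\bg-\gamma_0=\gamma_+$.

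We claim that the flow preserves bounding pairs. Suppose $\m=0$ at $\lambda=\lambda_0\in\{0,1\}$, and suppose inductively that $\m$ is divisible by $(\lambda-\lambda_0)^j$. Then the flow line is a bounding pair over $R[\lambda]/(\lambda-\lambda_0)^j$. By~\eqref{eq:null} over this ring, $d\m/d\lambda$ is divisible by $(\lambda-\lambda_0)^j$. So $\m$ is divisible by $(\lambda-\lambda_0)^{j+1}$. Hence $\m$ vanishes along the whole flow line.

By~\eqref{eq:null}, all the $\Psi_{u'}$ are constant along such a flow line. So is $\bar t$. Indeed, its derivative is $\sum_a\cc{v,1,\Delta_a}_\bt\Delta^a$, which vanishes by Proposition~\ref{prop:closed}(2) because $[\mS_{\bar t}v]_0=0$.

\textit{The recursion.} Let $w_\omega=(\omega-[\omega\bg/z]_+,\xi)$, with $\xi$ now taken from Proposition~\ref{prop:structure}(2) for $\rho=\omega$. That identity reads
\[
\Psi^\omega=\delta_{w_\omega}\Psi-\kappa_\omega(\gamma_0),
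\]
and it holds for all pairs. Differentiate it at a bounding pair in the directions $(0,\dot b)$ and $(u,0)$. The derivative of $\xi$ is paired with $\m=0$ and drops out. We get
\[
\m^\omega=\delta_{w_\omega}\m,\qquad \Psi^\omega_u=\delta_{w_\omega}\Psi_u-\Psi_{[\omega u/z]_+}-\kappa_\omega(u_0).
\]
Put $w_\mE=w_\omega+(\mE\bg,\mE b)$. Since $\mE T^\beta=\omega(\beta)T^\beta$, the chain rule gives $\delta_{w_\mE}\m=\mE\m=0$. So $w_\mE$ is tangent. The chain rule also gives
\begin{equation}\label{eq:E}
\mE\Psi_u=\Psi_{\mE u}+\delta_{w_\mE}\Psi_u-\Psi_{[\omega u/z]_+}-\kappa_\omega(u_0).
\end{equation}
Apply~\eqref{eq:tangent} with $u=\alpha z^{r+1}$, and evaluate both sides by~\eqref{eq:E}. This is~\eqref{eq:rec}.
\end{proof}

\subsection{Dilaton and Virasoro}

\begin{proof}[Proof of Theorem~\ref{thm:axioms}]
(1) This is Proposition~\ref{prop:structure}(2) at a bounding pair.

(2) We have $[\mS_{\bar t}\bq]_0=0$, so~\eqref{eq:tangent} gives $\delta_{w_\mE}\Psi_\bq=0$. By~\eqref{eq:E} and (1),
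\[
\mE\Psi_\bq=\Psi_{\mE\bg}-\Psi_{[\omega\bq/z]_+}-\kappa_\omega(t_0)=\Psi_{\mE\bg}+\Psi^\omega=\mE\Psi .
\]
The last step uses the chain rule and Lemma~\ref{lm:props}(1). Both $\Psi$ and $\Psi_\bq$ lie in $\mI$, so they are equal.

(3) Let $\rho$ represent $\mu/2$. Its class in $H^2(X;\R)$ is $c_1(X)$. The operator $N+2z\partial_z-2$ kills $z\cdot1$. So at a bounding pair, Lemma~\ref{lm:props}(2) reads
\[
\Psi_{(N+2z\partial_z-2)\bq}=(n-3)\Psi+2\Psi^\rho .
\]
Substitute (1) and (2), using $\kappa_\rho=0$, to get $\Psi_{[\ell_0\bq]_+}=0$. The operator $\ell_0$ preserves series with only negative exponents, so $[\ell_0\bq]_+=[\ell_0\mJ(\bt)]_+$. This proves the case $m=0$.

Next let $f\in z\mT_{\bar t}$, and adjoin an even variable $x$ to $R$. By Proposition~\ref{prop:closed}(4), we have $\mJ(\bt)+xf=\mJ(\bt')$ for some $\bt'$ with the same $\bar t$. By Theorem~\ref{thm:ruling}, applied twice, and Proposition~\ref{prop:closed}(1), there is a bounding pair of class $\bt'$ with the same $\Psi_u$ as the given pair. The case $m=0$ for these two pairs yields
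\[
\Psi_{[\ell_0f]_+}=0.
\]
By Proposition~\ref{prop:closed}(4), the operator $z\ell_0$ preserves $z\mT_{\bar t}$. So we may take $f=(z\ell_0)^m\mJ(\bt)$, and then $\ell_0f=\ell_m\mJ(\bt)$.
\end{proof}

\section{Point-like boundary constraints}\label{sec:point}

In this section $n$ is odd and $R=\Lambda[[s,t_{r,a}]]$. We repeatedly use the identity $[e^{c/z}[f]_+]_+=[e^{c/z}f]_+$.

\subsection{Properties}

\begin{proof}[Proof of Theorem~\ref{thm:props}]
Let $(\bg,b,c)$ be a descendant extension, and let $\partial$ be differentiation by one of the variables. The class of $\partial\bg$ is $[e^{c/z}\partial\bq]_++(\partial c)[\bq^c/z]_+$. By Lemma~\ref{lm:props}(1) and condition (b), the terms involving $\partial c$ cancel in $\partial\Omega$. Therefore
\begin{equation}\label{eq:dOmega}
\partial_s\Omega=c,\qquad\Omega_u=\Psi_{[e^{c/z}u]_+}.
\end{equation}
The same cancellation gives $\partial_\rho\Omega=\Psi^\rho$. Now the string equation is condition (b). The dilaton and divisor equations are parts (2) and (1) of Theorem~\ref{thm:axioms} for the class $\bt^c$.

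For topological recursion, let $u=\alpha z^{r+1}$, $u^c=[e^{c/z}u]_+$, and $w=(\partial\bg,\partial b)$. Differentiating~\eqref{eq:dOmega} gives
\[
\partial\Omega_u=\delta_w\Psi_{u^c}+(\partial c)\,\Omega_{\alpha z^r}.
\]
By Proposition~\ref{prop:closed}(3),
\[
[\mS_{\bar t-c}\,u^c]_0=[\mS_{\bar t-c}\,e^{c/z}u]_0=[\mS_{\bar t}u]_0=\sum_a\cc{\alpha z^r,\Delta_a}_\bt\Delta^a.
\]
Apply~\eqref{eq:tangent} for the class $\bt^c$, and note that $\delta_w\Psi_{\Delta^a}=\partial\Omega_{\Delta^a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vir}]
We have $e^{c/z}(z\ell_0)e^{-c/z}=z\ell_0+c$. With Proposition~\ref{prop:closed}(3), this gives
\[
e^{c/z}\ell_m\mJ(\bt)=z^{-1}(z\ell_0+c)^{m+1}\mJ(\bt^c)=\sum_{j=0}^{m+1}\binom{m+1}{j}c^j\,\ell_{m-j}\mJ(\bt^c).
\]
Take the non-negative part and insert it in $\Psi$. By~\eqref{eq:dOmega}, the left side becomes $\Omega_{[\ell_m\mJ(\bt)]_+}$. On the right, the terms with $j\le m$ vanish by Theorem~\ref{thm:axioms}(3). The last term is $c^{m+1}\Psi_{[\bq^c/z]_+}=-s(\partial_s\Omega)^{m+1}$.
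\end{proof}

\subsection{Existence and invariance}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\textit{Existence.} By Lemma~\ref{lm:props}(3), the pair $(\gamma-c_\circ,b_\circ)$ is a primary bounding pair with $\Psi_1=s$. Adjoin an even variable $s'$. In this pair and in $c_\circ$, substitute $s'$ for $s$ and the coordinates of $\bar t$ for the $t_{0,a}$. Let $c$ be the image of $c_\circ$. We obtain a primary bounding pair of class $\bar t-c$ with $\Psi_1=s'$.

Let $\gamma_+$ be the representative of $\bt^c-[\bt^c]_0$ formed from the forms $\gamma^a$. It lies in the closed ideal $\mathcal K$ generated by the $t_{r,a}$ with $r\ge1$. Theorem~\ref{thm:ruling} yields a bounding pair $(\bg,b)$ with $\bg-\gamma_0=\gamma_+$ and $\Psi_1=s'$. By Proposition~\ref{prop:closed}(1) and~(3), its class is $\bt^c$. Moreover,
\[
-\Psi_{[\bq^c/z]_+}=\Psi_1-\Psi_{\gamma_+/z}\equiv s'\pmod{\mathcal K}.
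\]
So the equation $-\Psi_{[\bq^c/z]_+}=s$ has a unique solution $s'\in\mI$, and it satisfies $s'\equiv s$ modulo $\mathcal K$. Substituting this solution gives a triple satisfying (a) and (b). Modulo $\mathcal K$, the flow in Theorem~\ref{thm:ruling} is the identity, which gives (c).

\textit{Restriction.} For any extension, condition (c) and Lemma~\ref{lm:props}(3) give
\[
\Omega\equiv\Psi(\gamma-c_\circ,b_\circ)+c_\circ s=\Psi(\gamma,b_\circ)\pmod{\mathcal K}.
\]

\textit{Uniqueness.} Define the level of an invariant $\langle\tau_{r_1}(\alpha_1)\cdots\tau_{r_l}(\alpha_l)\sigma^k\rangle_\beta$ to be $\sum r_j$. Invariants of level zero are primary. Consider an invariant of positive level. If $k+l\ge2$, Theorem~\ref{thm:props}(1) expresses it in terms of closed invariants and open invariants of smaller level.

Otherwise it has the form $\langle\tau_{r+1}(\alpha)\rangle_\beta$. For $\beta=\beta_0$ it vanishes by~\eqref{eq:dOmega}, since $\Psi_u\in\mI$. For $\beta\neq\beta_0$, use the divisor equation with $\rho=\omega$. It expresses $\omega(\beta)\langle\tau_{r+1}(\alpha)\rangle_\beta$ in terms of $\kappa_\omega$, invariants of smaller level, and invariants of the same level with $k+l=2$. The last of these have just been treated. As $\omega(\beta)>0$, induction on the level completes the proof.
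\end{proof}

\begin{ex}
Take $(\CP^1,\RP^1)$ with a spin structure, and let $Y$ be half the difference of the two hemispheres. Choose $\Pi$ so that both hemispheres have the same class $\beta$, and put $Q=T^\beta$. Up to the sign of $Q$, the primary potential at $\bt=0$ is $2Q\sinh s$. Let $p$ be the class of a point. Theorem~\ref{thm:props} gives, at $\bt=0$,
\[
\Omega_{pz}=\tfrac12Q^2\sinh2s,\qquad \Omega_{z^2}=Q^2\big(s+s\cosh2s-\tfrac32\sinh2s\big).
\]
Here $[\ell_1\mJ(0)]_+=-2z^2-6pz$. So Theorem~\ref{thm:vir} with $m=1$ asserts that
\[
2\Omega_{z^2}+6\Omega_{pz}=4Q^2s\cosh^2s,
\]
which agrees with these values.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BB} A. Basalaev and A. Buryak, \emph{Open WDVV equations and Virasoro constraints}, Arnold Math. J. \textbf{5} (2019).

\bibitem{BCT} A. Buryak, E. Clader, and R. J. Tessler, \emph{Open $r$-spin theory II: The analogue of Witten's conjecture for $r$-spin disks}, J. Differential Geom. \textbf{128} (2024).

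\bibitem{BZPT} A. Buryak, A. Netser Zernik, R. Pandharipande, and R. J. Tessler, \emph{Open $\mathbb{CP}^1$ descendent theory I: The stationary sector}, Adv. Math. \textbf{401} (2022).

\bibitem{DW} R. Dijkgraaf and E. Witten, \emph{Mean field theory, topological field theory, and multi-matrix models}, Nuclear Phys. B \textbf{342} (1990).

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, 1997.

\bibitem{GST} P. Giterman, J. P. Solomon, and S. B. Tukachinsky, \emph{Differential forms, open-closed maps, and Gromov-Witten axioms}, arXiv:2509.06034, version of July 2026.

\bibitem{Givental} A. Givental, \emph{Symplectic geometry of Frobenius structures}, Frobenius manifolds, Aspects Math. E36, Vieweg, 2004.

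\bibitem{HH} A. Hirschi and K. Hugtenburg, \emph{Open Gromov-Witten invariants in genus zero and Lagrangian cobordisms}, arXiv:2605.27122.

\bibitem{Zernik} A. Netser Zernik, \emph{Equivariant open Gromov-Witten theory of $\mathbb{RP}^{2m}\hookrightarrow\mathbb{CP}^{2m}$}, preprint, 2017.

\bibitem{PST} R. Pandharipande, J. P. Solomon, and R. J. Tessler, \emph{Intersection theory on moduli of disks, open KdV and Virasoro}, Geom. Topol. \textbf{28} (2024).

\bibitem{PSW} R. Pandharipande, J. P. Solomon, and J. Walcher, \emph{Disk enumeration on the quintic 3-fold}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem{ST2} J. P. Solomon and S. B. Tukachinsky, \emph{Point-like bounding chains in open Gromov-Witten theory}, Geom. Funct. Anal. \textbf{31} (2021).

\bibitem{ST3} J. P. Solomon and S. B. Tukachinsky, \emph{Relative quantum cohomology}, J. Eur. Math. Soc. \textbf{26} (2024), arXiv:1906.04795.

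\bibitem{Witten} E. Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry \textbf{1} (1991).

\end{thebibliography}

\end{document}
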